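\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\BB}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{A tropical Bogomolov-Miyaoka-Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
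\maketitle

\begin{abstract}
\noindent
We bound the Chern number $c_1c_{n-1}$ of a closed tropical manifold of any dimension $n\geq 2$ in terms of its Euler characteristic and a correction term which counts certain triangular faces. No assumption is made on the local matroids. For non-zero Euler characteristic, equality holds exactly for the quotients of affine buildings of type $\widetilde A_n$, which thus take the place of ball quotients. We also obtain a rigidity theorem of Sylvester-Gallai type: if no local matroid has a two-point line, then all of them are projective geometries and the manifold is such a quotient.
\end{abstract}

\section{Introduction}

A minimal complex surface of general type satisfies $c_1^2\leq 3c_2$, with equality exactly when it is a quotient of the ball \cite{Miy77,Yau77}. In dimension $n$, the Chern numbers of a ball quotient are proportional to those of projective space, so that $c_1c_{n-1}=\binom{n+1}{2}c_n$. We prove the following tropical inequality, in which the same constant appears.

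\begin{theorem}[Tropical Bogomolov-Miyaoka-Yau]\label{main}
Let $X$ be a closed tropical manifold of dimension $n\geq 2$. Then
\begin{equation}\label{eq:main}
(-1)^n c_1c_{n-1}(X)\;\leq\;(-1)^n\binom{n+1}{2}\chi(X)+\frac32\,\tau(X).
\end{equation}
\end{theorem}

By a \emph{closed tropical manifold} we mean a compact connected smooth tropical variety without points of higher sedentarity \cite[Section 4.1]{Rau23}. It is glued from open subsets of matroid fans, and the matroids need not be realizable. Its Chern classes are the cycles $c_k=\csm_{n-k}(X)$ of \cite{LRS20,LRS23}, multiplied as in \cite{FR13}. The \emph{vertices} of $X$ are the points $p$ at which $X$ looks like the apex of the fan of a connected matroid $M_p$. Rau's Poincar\'e-Hopf theorem \cite{Rau23} identifies the tropical Euler characteristic with the top Chern number:
\begin{equation}\label{eq:PH}
\chi(X)=\deg\Delta^2=\deg c_n=(-1)^n\sum_p\beta(M_p).
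\end{equation}
In particular, $\chi(X)\neq 0$ if and only if $X$ has a vertex.

We call a simple matroid \emph{thick} if each of its lines has at least three points, and a vertex $p$ thick if $M_p$ can be chosen thick. The number $\tau(X)\geq 0$ counts the triangular faces of $X$ which have a vertex that is not thick, each with the absolute value of its weight in $\csm_2(X)$ (see Section \ref{sec:cells}).

Our second result describes the case of equality. A thick locally finite building of type $\widetilde A_n$ becomes a tropical manifold once we orient its Coxeter diagram and choose an edge length (see Section \ref{sec:buildings}). A \emph{building quotient} is the quotient of such a building by a group of type-rotating automorphisms which acts freely and cocompactly.

\begin{theorem}[Tropical uniformization]\label{uniformization}
Let $X$ be a closed tropical manifold of dimension $n\geq 2$ with $\chi(X)\neq0$. The following are equivalent.
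\begin{enumerate}
\item Equality holds in \eqref{eq:main}.
\item Every vertex of $X$ is thick.
\item $X$ is a building quotient.
\end{enumerate}
\end{theorem}

Building quotients exist in every dimension \cite{BH78}. They include the dual complexes of the $p$-adically uniformized varieties of Mustafin \cite{Mus78} and of Mumford's fake projective plane \cite{Mum79}.

There are many thick matroids besides projective geometries. Affine geometries over fields with at least three elements, Steiner triple systems and their truncations are examples. By Theorem \ref{uniformization}, none of these can occur in a closed manifold unless a two-point line occurs at some other vertex. The local condition (b) also has strong global consequences.

\begin{corollary}\label{arithmetic}
Assume that $X$ satisfies the conditions of Theorem \ref{uniformization} and has $N$ vertices. Then $X$ is aspherical, all $M_p$ are projective geometries of the same order $q$, and $\chi(X)=N\prod_{i=1}^n(1-q^i)$. If $n\geq3$, the universal cover of $X$ is the Bruhat-Tits building of $\PGL_{n+1}(D)$ for a division algebra $D$ over a non-archimedean local field. If moreover $D$ has characteristic zero, then $\pi_1(X)$ is virtually an arithmetic lattice.
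\end{corollary}

We were not able to remove the term $\tau(X)$ in general, but we expect that it is superfluous.

\begin{conjecture}\label{conj}
Theorems \ref{main} and \ref{uniformization} remain true if $\tau(X)$ is omitted from \eqref{eq:main}.
\end{conjecture}

The two theorems prove the conjecture, in all dimensions, whenever every triangular face has only thick vertices. Since building quotients do have triangular faces, we get the following special case.

\begin{corollary}
If a closed tropical manifold $X$ of dimension $n\geq2$ with $\chi(X)\neq0$ has no triangular face, then $(-1)^nc_1c_{n-1}(X)<\binom{n+1}{2}|\chi(X)|$.
\end{corollary}

\begin{remark}
For $n=2$, the inequality is known, without correction term and at each vertex separately. Eterovi\'c, Figueroa and Urz\'ua \cite{EFU22} for line arrangements and Mannino \cite{Man23} for matroids of rank three showed that it amounts to the de Bruijn-Erd\H os theorem \cite{dBE48}. In higher rank, inequalities for the Chern numbers of wonderful compactifications are proven in \cite{CL26,Che26}. Those are different from the logarithmic Chern numbers which add up to the Chern numbers of a closed tropical manifold. For $n\geq3$, our inequality differs from Yau's inequality between $c_1^n$ and $c_1^{n-2}c_2$, about which we make no claim.
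\end{remark}

\begin{remark}
The Chern numbers in \eqref{eq:main} are sums over the vertices of $X$, but for $n\geq 3$ we do not compare them vertex by vertex. We move their difference first to the edges and then to the two-dimensional faces, where it is controlled by the ``number twelve'' formula for lattice polygons. For surfaces, this kind of bookkeeping is familiar from the tropical Noether formula \cite{Sha15,Car15,LRS23}. The estimates for single matroids that we need are a bound of Swartz \cite{Swa05} and a positivity statement which follows from work of Berget, Eur, Spink and Tseng \cite{BEST23}.
\end{remark}

\section{Rays and corners of matroid fans}

In this section we study the cones of dimension one and two of a matroid fan. The goal is Proposition \ref{prop:balancing}, which writes out the balancing condition of $\csm_2$ and estimates its coefficients.

\subsection{Preliminaries}

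All matroids are loopless. Let $M$ have rank $n+1$ and ground set $E$. A flat is \emph{proper} if it differs from $\emptyset$ and $E$. For $S\subset E$, let $v_S\in\R^E/\R\mathbf 1$ be the class of the vector with entries $-1$ on $S$ and $0$ elsewhere. Each chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_{l+1}=E$ gives a \emph{fine cone}, generated by $v_{F_1},\dots,v_{F_l}$. The matroid fan $\Sigma_M$ is the union of these unimodular cones. Up to isomorphism, it does not change when we simplify $M$.

If $x$ lies in the relative interior of the above cone, the local cone of $\Sigma_M$ at $x$ is the fan of
\[
M_x=\bigoplus_{j=0}^l (M|F_{j+1})/F_j .
\]
Merging the fine cones with the same $M_x$ gives the \emph{coarse subdivision}, a subfan of the normal fan of the matroid polytope \cite{AK06,FS05}. The point $x$ lies in the relative interior of a coarse cone of dimension $k$ if and only if $M_x$ has $k+1$ components. This is also equivalent to $\Sigma_{M_x}$ having a lineality space of dimension $k$. So the coarse subdivision depends only on the set $\Sigma_M$. From now on, the words \emph{cone} and \emph{ray} refer to this subdivision.

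The beta invariant $\beta(M)\geq0$ is positive exactly if $M$ is connected. It equals the coefficient $t_{1,0}(M)$ of the Tutte polynomial, and for any $i\in E$ we have
\begin{equation}\label{eq:beta}
(-1)^n\beta(M)=-\sum_F\mu(\emptyset,F)\rk F=\sum_{F\not\ni i}\mu(\emptyset,F),
\end{equation}
see \cite[Section 7.3]{Whi87}. The \emph{weight} $\omega(\sigma)>0$ of a cone $\sigma$ is the product of the beta invariants of the components of $M_x$, for $x$ in the relative interior of $\sigma$. The cones of dimension $k$ with the weights $(-1)^{n-k}\omega(\sigma)$ form the balanced fan $\csm_k(M)$ \cite{LRS20}. These weights are preserved by isomorphisms of matroid fans \cite[Section 3]{LRS23}.

For a proper flat $F$ we put
\[
w_F=\beta(M|F)\,\beta(M/F).
\]
If $M$ is connected, the rays of $\Sigma_M$ are generated by the $v_F$ with $w_F>0$. Such flats are called \emph{flacets}.

Let $N$ be simple and connected of rank at least two. We call an element $z$ \emph{good} if $N/z$ is connected. If $z$ is not good, write $N/z=C_1\oplus C_2$. Then $N$ is the parallel connection of the connected matroids $N_j=N|(C_j\cup z)$, and
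\begin{equation}\label{eq:parallel}
\Sigma_N=\Sigma_{N_1}\times\Sigma_{N_2},\qquad \beta(N)=\beta(N_1)\beta(N_2).
\end{equation}
See \cite{Bry71}, which also contains the dual statements for series connections, and \cite[Section 2.1]{Rau23}.

\begin{lemma}\label{lem:good}
A simple connected matroid $N$ of rank at least two has at least three good elements.
\end{lemma}

\begin{proof}
The matroid has at least three elements, so we may assume that some $z$ is not good. By induction, $N_1$ and $N_2$ each have two good elements other than $z$. If $u\neq z$ is good in $N_1$, then $N/u$ is covered by the connected restrictions $N_1/u$ and $N_2$, which share $z$. Hence $u$ is good in $N$. The same holds for $N_2$.
\end{proof}

\subsection{The weights of the rays}

The following identity refines the balancing condition for $\csm_1$.

\begin{lemma}\label{lem:inout}
Let $M$ have rank $n+1$ and let $i\in E$. Summing over proper flats, we have
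\[
\sum_{F\not\ni i}w_F-\sum_{F\ni i}w_F=n\,\beta(M).
\]
In particular, $\alpha(M):=\sum_{F\ni i}w_F$ does not depend on $i$.
\end{lemma}

\begin{proof}
We work in the incidence algebra of the lattice of flats. Let $R$ and $P$ be the diagonal matrices with entries $\rk F$ and $[i\in F]$, where $[\,\cdot\,]\in\{0,1\}$ is the truth value. For $F\subsetneq G$ put $b(F,G)=(-1)^{\rk G-\rk F-1}\beta((M|G)/F)$ and $b'(F,G)=[i\in G\setminus F]\,b(F,G)$. All other entries of $b$ and $b'$ are zero. Applied to all intervals, \eqref{eq:beta} says
\[
\mu R\zeta=R-b,\qquad \mu P\zeta=P-b'.
\]
These two matrices commute, because $R$ and $P$ do and $\mu=\zeta^{-1}$. Hence
\[
bb'-b'b=(Rb'-b'R)+(bP-Pb).
\]
At $(\emptyset,E)$, the left hand side is $(-1)^{n-1}\bigl(\sum_{F\not\ni i}w_F-\sum_{F\ni i}w_F\bigr)$. The right hand side is $-n\,b(\emptyset,E)=(-1)^{n-1}n\beta(M)$.
\end{proof}

We can now compute the contribution of a vertex to \eqref{eq:main}. Set
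\[
\delta(M)=\binom{n+1}{2}\beta(M)-(-1)^n\deg\bigl(\csm_{n-1}(M)\cdot\csm_1(M)\bigr).
\]

\begin{lemma}\label{lem:delta}
We have $\delta(M)=\frac12\sum_F\bigl(\rk(M/F)-\rk(M|F)\bigr)\,w_F$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the function which is linear on fine cones and satisfies $\varphi(v_F)=\rk F-(n+1)[i\in F]$. If an interval $[G,G']$ of rank two has $d$ atoms $H$, then
\begin{equation}\label{eq:wall}
\sum_H v_H=v_{G'}+(d-1)v_G .
\end{equation}
So the corresponding fine cones of codimension one have weight $d-2$ in the divisor of $\varphi$. This divisor is therefore $-\csm_{n-1}(M)$. By \cite[Theorem 4.5]{FR13},
\[
(-1)^n\deg(\csm_{n-1}\cdot\csm_1)=\sum_Fw_F\,\varphi(v_F)=\sum_Fw_F\rk F-(n+1)\alpha(M).
\]
Now insert $2\alpha(M)=\sum_Fw_F-n\beta(M)$, which is Lemma \ref{lem:inout}.
\end{proof}

For a simple matroid of rank three, this gives $\delta(M)=\#\text{lines}-\#\text{points}$.

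Recall that a \emph{modular cut} is an upward closed set of flats which contains the intersection of each of its modular pairs. The upper bound in part (a) of the next lemma is a weak form of a bound of Swartz \cite{Swa05}. We include a short proof.

\begin{lemma}\label{lem:bounds}
Let $N$ be connected of rank $m\geq2$.
\begin{enumerate}
\item We have $0<\alpha(N)\leq(m-1)\beta(N)$.
\item If $\QQ$ is a modular cut with $\emptyset\notin\QQ$, the sum of $w_F$ over the proper flats in $\QQ$ is at most $\alpha(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ is simple.

(a) By Lemma \ref{lem:inout}, some $w_F$ is positive. Taking $i\in F$ shows $\alpha(N)>0$. Up to sign, $\alpha(N)$ is the degree of $\csm_1(N)$. The degrees of the CSM cycles are the coefficients of the shifted reduced characteristic polynomial \cite{LRS20}, so $\alpha(N)=t_{2,0}(N)$.

We prove $t_{2,0}\leq(m-1)\beta$ for connected matroids by induction on the size. This is trivial in rank one. Choose a good element $e$. If $N\setminus e$ is connected, the claim follows from deletion and contraction. Otherwise write $N\setminus e=A\oplus B$. Then $\beta(N/e)=\beta(N)$ and $t_{2,0}(N\setminus e)=\beta(A)\beta(B)$. Moreover, $N$ is the series connection of the connected matroids $N/B$ and $N/A$, which extend $A$ and $B$ by the element $e$. Hence $\beta(N)=\beta(N/B)\beta(N/A)\geq\beta(A)\beta(B)$, and
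\[
t_{2,0}(N)=t_{2,0}(N/e)+t_{2,0}(N\setminus e)\leq(m-2)\beta(N)+\beta(N).
\]

(b) We may assume $\QQ\neq\emptyset$. If $\QQ$ contains a point $\{i\}$, it consists of the flats containing $i$, and equality holds. Otherwise $\QQ$ defines a loopless quotient $N'$ of rank $m-1$. By \cite[Proposition 3.10]{FR13} we have $\Sigma_{N'}=g\cdot\Sigma_N$, where $g(v_F)=[i\in F]-[F\in\QQ]$. Let $C$ be the fan with the rays $v_F$ and the weights $w_F$. The claim is that $\deg(g\cdot C)\geq0$.

By \cite[Theorems 7.6 and 8.4]{BEST23}, $C$ is the stable intersection of $\Sigma_N$ with the Minkowski weight of the tautological class $c_{m-2}(\mathcal S_N^\vee)$. This Minkowski weight is non-negative by \cite[Proposition 7.4]{BEST23}. Its stable intersection with $\Sigma_{N'}$ is $g\cdot C$, which is therefore non-negative.
\end{proof}

\subsection{Blocks}

The two ends of an edge of a tropical manifold describe the same transversal fan by different matroids. In order to compare them, we split the fan into intrinsic pieces.

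\begin{definition}
Let $\Sigma$ be a product of fans of connected matroids. The \emph{blocks} of $\Sigma$ are the parts of the finest partition of its rays for which the linear spans of the parts form a direct sum. For a block $Y$ we put $n_Y=\dim(\Sigma\cap\operatorname{span}Y)$.
\end{definition}

The blocks of a product are the blocks of its factors.

\begin{lemma}\label{lem:blocks}
Let $N$ be connected of rank $m$. The numbers $n_Y$ of the blocks of $\Sigma_N$ add up to $m-1$. For each block $Y$ there is a number $\alpha$ with $0<\alpha\leq n_Y\beta(N)$ such that
\[
\sum_{F\in Y,\ F\ni i}w_F=\alpha,\qquad
\sum_{F\in Y,\ F\not\ni i}w_F=\alpha+n_Y\beta(N),\qquad
\sum_{F\in Y\cap\QQ}w_F\leq\alpha
\]
for every element $i$ and every modular cut $\QQ$ with $\emptyset\notin\QQ$.
\end{lemma}

\begin{proof}
We may assume that $N$ is simple and $m\geq2$. Suppose that all elements are good. Then all $v_{\{i\}}$ generate rays. They form a minimal dependent set which spans the ambient space, so there is only one block. The claim then follows from Lemmas \ref{lem:inout} and \ref{lem:bounds}.

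Otherwise we use \eqref{eq:parallel} and induction. Let $Y$ come from $N_1$. Let $\rho$ be the map from the ground set of $N$ to that of $N_1$ which sends $C_2$ to $z$ and fixes everything else. The ray of a flacet $G$ of $N_1$ corresponds to the flacet $\rho^{-1}(G)$ of $N$, whose weight is $w_G\beta(N_2)$. For any subset $S$ we have $\rk\rho^{-1}(S)=\rk S+(\rk N_2-1)[z\in S]$. So $\rho^{-1}$ preserves flats and modular pairs, and $\{G:\rho^{-1}(G)\in\QQ\}$ is a modular cut of $N_1$. Apply the statement for $N_1$ to this cut and to the element $\rho(i)$, and multiply by $\beta(N_2)$.
\end{proof}

\subsection{Corners}

In this subsection, $M$ is connected of rank at least three. A \emph{corner} is a two-dimensional cone of $\Sigma_M$.

\begin{lemma}\label{lem:corners}
Every corner is a unimodular cone generated by $v_F$ and $v_G$ for two flacets $F$ and $G$, and is of one of the following types.
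\begin{enumerate}[label=(\Alph*)]
\item $F$ and $G$ are comparable, and the corner is a fine cone.
\item $F\cap G=\emptyset$, and $H=F\cup G$ divides the corner into two fine cones.
\item $F\cup G=E$, and $H=F\cap G$ divides the corner into two fine cones.
\end{enumerate}
In the last two cases $v_H=v_F+v_G$.
\end{lemma}

\begin{proof}
We use the following observation. If $K$ is a flat of a disconnected matroid $N$ such that $N|K$ and $N/K$ are connected, then $N=N|K\oplus N/K$. Indeed, $K$ lies in one component, and the others survive in $N/K$.

If a corner is not a fine cone, its interior contains some $v_H$ for which $M|H\oplus M/H$ has three components. Suppose first that $M|H$ has two components $F$ and $G$. The two fine cones given by $F\subset H$ and $G\subset H$ then belong to the corner. If $M/F$ were disconnected, $G$ would be a separator of $M/F$ by the observation. Together with $\rk H=\rk F+\rk G$, this would make $G$ a separator of $M$. So $F$ is a flacet, and so is $G$. This is case (B).

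Now suppose that $M/H$ has two components $F\setminus H$ and $G\setminus H$. The fine cones given by $H\subset F$ and $H\subset G$ belong to the corner. If $M|F$ were disconnected, $F\setminus H$ would be a separator of both $M|F$ and $M/H$, hence of $M$. So $F$ and $G$ are flacets, and we are in case (C). Unimodularity follows from that of the fine cones.
\end{proof}

We call the corners of types (B) and (C) \emph{obtuse}. Let $\sigma$ be a corner with ray $v_F$, and let $v_H$ be the second generator of the fine cone of $\sigma$ adjacent to $v_F$. We say that $\sigma$ is \emph{lower} at $F$ if $H\subset F$, and \emph{upper} at $F$ otherwise. A corner of type (A) is upper at one ray and lower at the other. Type (B) is upper at both rays, and type (C) is lower at both.

The \emph{transversal fan} at a flacet $F$ is the local cone at $v_F$ modulo $\R v_F$. It equals $\Sigma_{M|F}\times\Sigma_{M/F}$, and its rays are the corners containing $v_F$. The lower corners belong to the first factor and the upper corners to the second. Hence each block $Y$ of the transversal fan is either lower or upper. We put
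\begin{equation}\label{eq:blockdata}
|Y|=\sum_{\sigma\in Y}\omega(\sigma),\qquad \kappa_Y=n_Y\,w_F,\qquad \alpha_Y=\tfrac12\bigl(|Y|-\kappa_Y\bigr).
\end{equation}

\begin{proposition}\label{prop:balancing}
Let $Y$ be a block of the transversal fan at a flacet $F$. For $\sigma\in Y$, let $u_\sigma$ be the generator of $\sigma$ other than $v_F$. Let $o$ be the total weight of the obtuse corners in $Y$. Then $0<\alpha_Y\leq\kappa_Y$ and
\[
\sum_{\sigma\in Y}\omega(\sigma)u_\sigma=
\begin{cases}
(\alpha_Y-o)\,v_F&\text{if $Y$ is lower,}\\
(\alpha_Y+\kappa_Y-o)\,v_F&\text{if $Y$ is upper.}
\end{cases}
\]
If $Y$ is lower, then moreover $o\leq\alpha_Y$.
\end{proposition}

\begin{proof}
With $H$ as above, $u_\sigma=v_H$ for type (A) and $u_\sigma=v_H-v_F$ for obtuse corners. So we have to compute $\sum_\sigma\omega(\sigma)v_H$.

If $Y$ is lower, apply Lemma \ref{lem:blocks} to $M|F$ and multiply by $\beta(M/F)$. We get $0<\alpha_Y\leq\kappa_Y$, and each element of $F$ lies in flats $H$ of total weight $\alpha_Y$. The sum is therefore $\alpha_Yv_F$. If $Y$ is upper, apply the lemma to $M/F$ and multiply by $\beta(M|F)$. We get the same bounds, and the sum is $|Y|v_F+\alpha_Yv_{E\setminus F}=(\alpha_Y+\kappa_Y)v_F$.

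For the last claim, put $\nu(H)=\rk H-\rk(H\cup(E\setminus F))$ for flats $H\subset F$. By submodularity, $\nu$ is non-decreasing, and $\nu(H\cap H')+\nu(H\vee H')\geq\nu(H)+\nu(H')$ for modular pairs. Hence $\QQ=\{H:\nu(H)=\nu(F)\}$ is a modular cut of $M|F$. The condition $H\in\QQ$ says that $F\setminus H$ is a separator of $M/H$. This holds for the lower obtuse corners, and it fails for $H=\emptyset$ because $M$ is connected. So Lemma \ref{lem:blocks} gives $o\leq\alpha_Y$.
\end{proof}

\begin{remark}\label{rem:thick}
If $M$ is thick, then all minors $(M|G)/F$ for flats $F\subsetneq G$ are connected. Indeed, two non-parallel elements of such a minor form a circuit with any third point of the line they span in $M$. So the fine and the coarse subdivision of $\Sigma_M$ agree, and there are no obtuse corners.
\end{remark}

\section{The global inequality}

Throughout the rest of the paper, $X$ is a closed tropical manifold of dimension $n\geq2$. For each vertex $p$ we fix a simple matroid $M_p$, which we choose thick if possible. Away from the vertices, $\csm_1(X)$ is locally empty or a line along which $\csm_{n-1}(X)$ is translation invariant, so their product vanishes there. Using \eqref{eq:PH}, we obtain
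\[
\delta(X):=(-1)^n\Bigl(\binom{n+1}{2}\chi(X)-c_1c_{n-1}(X)\Bigr)=\sum_p\delta(M_p).
\]
We have to show that $\delta(X)+\frac32\tau(X)\geq0$.

\subsection{Cells and shears}\label{sec:cells}

We do not assume that $X$ has a polyhedral structure, and work with its canonical strata instead. Each point $x$ has a tangent cone $T_xX$. This is a matroid fan, and a neighbourhood of $0$ in it is identified with a neighbourhood of $x$.

Let $X^{(k)}$ be the set of pairs $(x,\sigma)$, where $\sigma$ is a $k$-dimensional cone of $T_xX$. A point $y\in\sigma$ close to $0$ gives the pair $(y,\sigma+\R y)$. These charts make $X^{(k)}$ an integral affine manifold with corners, locally modelled on convex polyhedral cones. It is compact, since the preimage of a small compact neighbourhood of $x$ consists of one compact piece for each $\sigma$. The connected components of $X^{(k)}$ are the \emph{$k$-cells} of $X$.

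Along a path in the interior of a cell we have parallel transport of $T_xX$. Along any path in a cell, we can transport the cones containing $\sigma$. Each cell has a well-defined weight $\omega$.

The $1$-cells are circles or segments, and we call the segments \emph{edges}. The ends of edges correspond to the pairs $(p,F)$ of a vertex $p$ and a flacet $F$ of $M_p$.

A \emph{face} is a $2$-cell $S$ with non-empty boundary. The corners of the faces correspond to the corners of the fans $\Sigma_{M_p}$. We write $s(S)$ for the number of corners of $S$ and $\eu(S)$ for its ordinary Euler characteristic. The corners cut $\partial S$ into \emph{sides}. A side is either an arc which lies over an edge, or a circle which covers a circular $1$-cell. A \emph{triangle} is a face which is a disc with three corners. Thus $\tau(X)$ is the sum of $\omega(S)$ over the triangles $S$ which have a corner at a non-thick vertex.

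\begin{definition}
Run through a side of a face with primitive tangent vector $u$. If the side is an arc, let $w$ and $w'$ be the other primitive generators of the corners at its start and its end. If the side is a circle, let $w$ and $w'$ be the same inward vector at the start and at the end, chosen such that $(u,w)$ is a lattice basis. After parallel transport along the side we have
\[
w'=w-a\,u
\]
for some $a\in\Z$, called the \emph{shear} of the side.
\end{definition}

The shear does not depend on the choices made. For lattice polygons, the next lemma is Noether's formula for toric surfaces, and related formulas for affine surfaces appear in \cite{KS06}. The use of the modular discriminant is taken from \cite{PRV00}.

\begin{lemma}\label{lem:twelve}
The shears of the sides of a face $S$ add up to $12\eu(S)-3s(S)$. If $S$ is a disc, then $s(S)\geq3$. If $S$ is a triangle, its sides have shear $1$ and equal lattice length.
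\end{lemma}

\begin{proof}
Passing to a double cover, we may assume that $S$ is oriented. Choose a complex structure on its tangent bundle. For a lattice $\Lambda\subset\C$, let $D(\Lambda)\neq0$ be its discriminant, normalized by $D(c\Lambda)=c^{-12}D(\Lambda)$ and $D(\Z+\Z z)=\eta(z)^{24}$. On the upper half plane, $L=24\log\eta$ satisfies
\[
L(z+1)=L(z)+2\pi i,\qquad L(-1/z)=L(z)+12\log(z/i).
\]
For a non-zero tangent vector $\xi$ at a point with tangent lattice $\Lambda$, put $f(\xi)=D(\Lambda/\xi)$. Then $f(c\xi)=c^{12}f(\xi)$.

Traverse $\partial S$ with $S$ on the left, rounding the corners. Let $\xi$ be a nowhere vanishing vector field on $S$. The total winding number of $f(\xi)$ along $\partial S$ is zero. By the classical Poincar\'e-Hopf theorem, the tangent vector $u$ of $\partial S$ winds $\eu(S)$ times relative to $\xi$. So $f(u)$ has total winding number $12\eu(S)$.

We compute this number side by side. Along a side we have $f(u)=\exp L(w/u)$, with $w$ parallel. So a circle of shear $a$ has winding number $a$. For consecutive arcs with directions $u_j$ and shears $a_j$, put $z_j=-u_{j-1}/u_j$, evaluated at the corner between them. Along the $j$-th arc, $w/u$ moves from $z_j$ to $a_j-1/z_{j+1}$. Turning at the next corner adds $12\log(-1/z_{j+1})$ to $\log f(u)$. Since $\log(z/i)+\log(-1/z)=\pi i/2$, the arc and the corner together contribute
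\[
L(z_{j+1})-L(z_j)+2\pi i\,(a_j+3).
\]
Summation gives the first claim.

If $S$ is a disc, it has a developing map to $\R^2$. The boundary becomes a closed polygonal path which turns left by less than $\pi$ at each corner. This requires $s(S)\geq3$. If $s(S)=3$, then $\det(u_j,u_{j+1})=1$ for all $j$ implies $u_1+u_2+u_3=0$. The last claim follows.
\end{proof}

In particular, the shears of a face have a positive sum only if the face is a triangle.

\subsection{Summing over the edges}

Consider an edge with ends $(p,F)$ and $(p',F')$. Parallel transport identifies the two transversal fans, whose rays are the sides lying over the edge. So these sides are partitioned into blocks $Y$, and the numbers \eqref{eq:blockdata} are the same at both ends. We call $Y$ \emph{positive} if it is upper at both ends, \emph{negative} if it is lower at both ends, and \emph{neutral} otherwise. We set $\varepsilon_Y=1$, $-1$ and $0$, respectively.

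Let $O_B$ and $O_C$ be the total weights of all corners of types (B) and (C) in $X$. Finally, put
\[
A=\sum_{S}\omega(S)\bigl(12\eu(S)-3s(S)\bigr),
\]
where $S$ runs through the faces.

\begin{proposition}\label{prop:identities}
Summing over the blocks of all edges, we have
\begin{align}
\delta(X)&=\sum_Y\varepsilon_Y\kappa_Y,\label{eq:I}\\
O_B-O_C&=\sum_Y\varepsilon_Y|Y|,\label{eq:II}\\
A+2O_B+2O_C&=\sum_Y\bigl(|Y|+\varepsilon_Y\kappa_Y\bigr).\label{eq:III}
\end{align}
\end{proposition}

\begin{proof}
At an end $(p,F)$, count the upper blocks with sign $+$ and the lower blocks with sign $-$. By Lemma \ref{lem:blocks}, the signed sum of the $\kappa_Y$ is $(\rk(M_p/F)-\rk(M_p|F))w_F$. Over its two ends, a block receives the total sign $2\varepsilon_Y$. So \eqref{eq:I} follows from Lemma \ref{lem:delta}. The same count with $|Y|$ in place of $\kappa_Y$ gives \eqref{eq:II}, since corners of types (A), (B) and (C) receive the total signs $0$, $2$ and $-2$.

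Let $u$ be the direction of an edge from $p$ to $p'$, so that $v_F=u$ and $v_{F'}=-u$. A side $\sigma$ of shear $a(\sigma)$ satisfies $a(\sigma)u=u_\sigma-u'_\sigma$, where $u_\sigma$ and $u'_\sigma$ are the other generators of its two corners. Applying Proposition \ref{prop:balancing} at both ends, we find
\begin{equation}\label{eq:edge}
\sum_{\sigma\in Y}\omega(\sigma)a(\sigma)=|Y|+\varepsilon_Y\kappa_Y-o-o'.
\end{equation}
Here $o$ and $o'$ are the weights of the obtuse corners of $Y$ at the two ends.

Next, consider a circular $1$-cell with direction $u$, and fix a point on it. For each adjacent half plane $\sigma$, choose an inward vector $u_\sigma$ which completes $u$ to a lattice basis. The holonomy $h$ permutes the half planes and preserves their weights. Write $u_{h\sigma}=h(u_\sigma)-a_\sigma u$. The shear of a side is the sum of the $a_\sigma$ over the corresponding orbit. By balancing, $\sum\omega(\sigma)u_\sigma$ is a multiple of $u$, hence fixed by $h$. Therefore $\sum\omega(\sigma)a_\sigma=0$.

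By Lemma \ref{lem:twelve}, $A$ is the weighted sum of all shears. So $A$ is the sum of \eqref{eq:edge} over all blocks, in which each obtuse corner occurs twice. This is \eqref{eq:III}.
\end{proof}

\begin{example}
Let $X$ be a product of two trivalent graphs with $N$ vertices in total. Each $M_p$ consists of two three-point lines through a common point. It has five points and six lines, so $\delta(X)=N$. Its nine corners have weight one. Four are of type (A), four of type (B) and one of type (C). All faces are rectangles, so $A=0$, and \eqref{eq:III} reads $8N+2N=9N+N$.
\end{example}

\subsection{Edges between thick vertices}

Consider an edge whose ends $(p,F)$ and $(p',F')$ are both thick, with ground sets $E$ and $E'$. By Remark \ref{rem:thick}, its sides correspond to the flats in the open intervals $(\emptyset,F)$ and $(F,E)$, and likewise at $p'$. So we get a bijection between these sets of flats.

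\begin{lemma}\label{lem:thickedge}
This bijection consists of two isomorphisms of posets. They are either
\begin{align*}
(\emptyset,F)&\to(\emptyset,F'),&(F,E)&\to(F',E')&&\text{(a \emph{mirror edge}), or}\\
(\emptyset,F)&\to(F',E'),&(F,E)&\to(\emptyset,F')&&\text{(a \emph{shift edge}).}
\end{align*}
\end{lemma}

\begin{proof}
The bijection comes from an isomorphism of transversal fans, so it preserves comparability. The non-empty ones among the two intervals are the connected components of the incomparability graph. Indeed, inside an open interval of a geometric lattice, distinct flats of equal rank are incomparable, and any two consecutive ranks contain an incomparable pair. So intervals are mapped to intervals.

It remains to recover the covering relations inside the intervals from the transversal fan. Take a maximal chain $(F_j)$ through $F$ and remove a proper flat $F_j\neq F$. We get a cone of codimension one. By \eqref{eq:wall}, the generators of the $d\geq3$ rays which complete it to a maximal cone add up to $v_{F_{j+1}}+(d-1)v_{F_{j-1}}$. In the transversal fan, $v_\emptyset$, $v_F$ and $v_E$ vanish, and the other members of the chain are linearly independent. Hence a ray occurs in this sum with coefficient $1$ exactly if it covers $F_j$ in the same interval.
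\end{proof}

As $n\geq2$, the two cases exclude each other. The sides over a shift edge lie in neutral blocks, and those over a mirror edge do not.

\begin{lemma}\label{lem:monodromy}
Let $n\geq3$ and let $S$ be a triangle with only thick vertices. Then its sides lie in neutral blocks.
\end{lemma}

\begin{proof}
All corners of $S$ are of type (A), so $S$ has as many positive as negative sides. If the claim fails, $S$ therefore has two sides over mirror edges and one side over a shift edge.

At a corner $G\subsetneq F$, the three-dimensional cones containing it correspond to the flats in $(\emptyset,G)$, $(G,F)$ and $(F,E)$. There is at least one such cone because $n\geq3$. Label these cones by $1,2,3\in\Z/3\Z$ according to the interval. By Lemma \ref{lem:thickedge}, transport along a mirror edge keeps the labels. Transport along a shift edge adds $1$ to all labels or subtracts $1$ from all labels. So transport around $\partial S$ changes every label. This is impossible, since $S$ is simply connected.
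\end{proof}

\subsection{Proof of the inequality}

We prove Theorem \ref{main} together with the first implication of Theorem \ref{uniformization}.

\begin{proposition}\label{prop:main}
We have $\delta(X)+\frac32\tau(X)\geq0$. If equality holds, all vertices of $X$ are thick.
\end{proposition}

\begin{proof}
For $n=2$, the de Bruijn-Erd\H os theorem \cite{dBE48} gives $\delta(M_p)\geq0$. Since $M_p$ is connected, equality holds only for projective planes. This proves both claims, so we assume $n\geq3$.

For a block $Y$, let $q_Y$ be the total weight of the obtuse corners at those ends where $Y$ is lower. Then $\sum_Yq_Y=2O_C$. We eliminate $O_B$ from \eqref{eq:III} by means of \eqref{eq:II}, divide by two and add \eqref{eq:I}. The result is
\begin{equation}\label{eq:key}
\delta(X)+\frac A2=\sum_Y\Bigl(\frac32\varepsilon_Y\kappa_Y+\Bigl(\frac12-\varepsilon_Y\Bigr)|Y|-q_Y\Bigr).
\end{equation}

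Let $t_Y\leq|Y|$ be the total weight of the sides in $Y$ which belong to triangles with only thick vertices. Lemma \ref{lem:twelve} gives $A\leq3\tau(X)+\sum_Yt_Y$. By Lemma \ref{lem:monodromy}, $t_Y=0$ unless $Y$ is neutral. Using $|Y|=\kappa_Y+2\alpha_Y$ in \eqref{eq:key}, we conclude that
\[
\delta(X)+\frac32\tau(X)\geq\sum_Yr_Y,\qquad
r_Y=\begin{cases}
\kappa_Y-\alpha_Y&\text{if $Y$ is positive,}\\
3\alpha_Y-q_Y&\text{if $Y$ is negative,}\\
\frac12(|Y|-t_Y)-q_Y&\text{if $Y$ is neutral.}
\end{cases}
\]

We go through the cases with the help of Proposition \ref{prop:balancing}.
\begin{itemize}
\item If $Y$ is positive, then $r_Y\geq0$.
\item If $Y$ is negative, then $q_Y\leq2\alpha_Y$, so $r_Y\geq\alpha_Y>0$.
\item If $Y$ is neutral and $t_Y=0$, then $q_Y\leq\alpha_Y$, so $r_Y\geq\kappa_Y/2>0$.
\item If $Y$ is neutral and $t_Y>0$, then both ends of the edge are thick. Hence $q_Y=0$ and $r_Y\geq0$.
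\end{itemize}
This proves the inequality.

In the case of equality, all $r_Y$ vanish, so there are no negative blocks. By \eqref{eq:I}, the sum of $\kappa_Y$ over the positive blocks equals $\delta(X)=-\frac32\tau(X)\leq0$. So there are no positive blocks either, and all blocks fall under the last case. Every vertex is the end of an edge, and every edge has a block. Hence all vertices are thick.
\end{proof}

\section{Uniformization by buildings}

In this section we complete the proof of Theorem \ref{uniformization}. We begin with the tropical structure on a building. For buildings and chamber systems we refer to \cite{Ron89}, and for their relation to tropical linear spaces to \cite{JSY07}.

\subsection{Buildings as tropical manifolds}\label{sec:buildings}

Let $\BB$ be a thick locally finite building of type $\widetilde A_n$. An orientation of the diagram labels the types by $\Z/(n+1)\Z$, up to adding a constant. An automorphism is \emph{type-rotating} if it adds a constant to all types. The neighbours $y$ of a vertex $p$ are the proper flats $F_p(y)$ of a projective geometry $M_p$, where the rank of $F_p(y)$ is the type of $y$ minus the type of $p$.

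Fix $\ell>0$. In barycentric coordinates $t_y$, we define a chart on the open star of $p$ by
\begin{equation}\label{eq:chart}
\phi_p\Bigl(\sum_yt_y\,y\Bigr)=\ell\sum_{y\neq p}t_y\,v_{F_p(y)}\in\Sigma_{M_p}.
\end{equation}

\begin{lemma}
The transition maps between these charts are $\Z$-affine.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be adjacent, and put $F=F_p(p')$ and $F'=F_{p'}(p)$. Their common neighbours form two posets, $L\cong(\emptyset,F)\cong(F',E')$ and $U\cong(F,E)\cong(\emptyset,F')$. For $i\in F$, let $f_i$ be the sum of $t_y$ over the $y\in L$ with $i\in F_p(y)$. For $j\notin F$, let $g_j$ be the sum of $t_y$ over the $y\in U$ with $j\in F_p(y)$. Put $c=t_{p'}+\sum_{y\in U}t_y$, so that $1-c=t_p+\sum_{y\in L}t_y$.

Up to the factor $-\ell$, the homogeneous coordinates of $\phi_p$ are the functions $f_i+c$ and $g_j$. Those of $\phi_{p'}$ are, up to repetition, the functions $f_i$ and $g_j+1-c$. So the differences of coordinates in the two charts agree up to constants.
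\end{proof}

Type-rotating automorphisms preserve this atlas. Hence building quotients are closed tropical manifolds, and their vertices are thick. This proves that (c) implies (b) in Theorem \ref{uniformization}.

\subsection{The two-skeleton of a thick manifold}

The next proposition contains the implication from (b) to (a).

\begin{proposition}\label{prop:skeleton}
Assume that all vertices of $X$ are thick. Then $\delta(X)=\tau(X)=0$, every face with a corner is a triangle, every edge is a shift edge, and every $M_p$ is a projective geometry.
\end{proposition}

\begin{proof}
We have $\tau(X)=O_B=O_C=0$. Moreover $\sum_Y|Y|=\sum_S\omega(S)s(S)$, because a face has as many arcs as corners. So \eqref{eq:I} and \eqref{eq:III} give
\[
\delta(X)=\sum_S\omega(S)\bigl(12\eu(S)-4s(S)\bigr).
\]
By Lemma \ref{lem:twelve} no summand is positive, while $\delta(X)\geq0$ by Proposition \ref{prop:main}. Hence all summands vanish, and the faces with corners are triangles. All sides over edges then have shear $1$. By \eqref{eq:edge}, this forces $\varepsilon_Y=0$ for all $Y$, so all edges are shift edges.

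The two ends of a shift edge satisfy $\rk F+\rk F'=n+1$. Hence the matroids $M_p$ together have as many points as hyperplanes. By Greene's theorem \cite{Gre70}, a geometric lattice has at least as many hyperplanes as points, with equality only if it is modular. So each $M_p$ is modular and thick, that is, a projective geometry.
\end{proof}

\subsection{Filling in the simplices}

A priori, the cells of higher dimension are arbitrary compact integral affine manifolds with corners. The following lemma recognizes a simplex from its boundary.

\begin{lemma}\label{lem:filling}
Let $Z$ be a $k$-cell with $k\geq2$, and let $P\subset\R^k$ be a $k$-simplex. Every local isomorphism $\phi$ from a neighbourhood of $\partial P$ in $P$ to $Z$ extends, after shrinking the neighbourhood, to an isomorphism $P\to Z$.
\end{lemma}

\begin{proof}
Choose a Riemannian metric on $Z$. By compactness, its volume density is comparable to the lattice volume. Moreover, there is a constant $C$ such that $\bigl|\frac{d}{dt}\|\gamma'\|\bigr|\leq C\|\gamma'\|^2$ for every non-constant affine path $\gamma$ in $Z$. In other words, $1/\|\gamma'\|$ is $C$-Lipschitz.

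Let $h$ be a generic linear function, and put $P_t=P\cap\{h<t\}$. Consider those $t>\min_Ph$ for which there is a local isomorphism $\phi_t\colon P_t\to Z$ that agrees with $\phi$ near $\partial P\cap P_t$. It exists for $t$ close to $\min_Ph$. Since it is unique, it also exists for the supremum of any bounded set of such $t$. So it suffices to extend a given $\phi_t$ with $t<\max_Ph$ a little further. At the last vertex of $P$ we can then use $\phi$ itself.

We claim that $d\phi_t$ is bounded. Let $y\in P_t$ and let $\xi$ be a unit vector. Changing its sign, we may assume $h(\xi)\leq0$. The segment from $y$ in direction $\xi$ stays in $P_t$ until it reaches a point $y'\in\partial P$. Therefore
\[
\|d_y\phi_t(\xi)\|^{-1}\leq\|d_{y'}\phi(\xi)\|^{-1}+C\operatorname{diam}P,
\]
and the right hand side is bounded because $\partial P$ is compact. So the singular values of $d\phi_t$ are bounded below. Their product is bounded above, since $\phi_t$ preserves the lattice volume. This proves the claim.

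Thus $\phi_t$ is Lipschitz and extends continuously to the slice $P\cap\{h=t\}$. At the points of the slice in $\partial P$, the map $\phi$ provides a local extension. Let $y$ be any other point of the slice. In a chart at $\phi_t(y)$, the map $\phi_t$ is the restriction of an affine isomorphism to a half ball. Since the tangent cone of $Z$ is convex, it is either the whole space or the corresponding half space. The second case occurs on an open and closed subset of the relative interior of the slice, and it does not occur near $\partial P$. So it never occurs. Hence $\phi_t$ extends to a local isomorphism on a ball in $P$ around each point of the slice. Two such extensions agree on their overlap, which is convex and meets $P_t$.

We obtain a local isomorphism $P\to Z$, which is a finite covering. Its degree divides $\eu(P)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniformization}]
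It remains to show that (b) implies (c). We use Proposition \ref{prop:skeleton} throughout. Fix a connected component $K$ of the graph formed by the vertices and edges of $X$. The sides of a triangle have equal length, and the poset of proper flats of each $M_p$ is connected. So all edges of $K$ have the same lattice length $\ell$.

\emph{The cells are simplices.} Let $p\in K$ and let $\sigma$ be a $k$-dimensional cone of $\Sigma_{M_p}$. Let $P_\sigma$ be the convex hull of $0$ and the points $\ell v_F$ for the generators $v_F$ of $\sigma$. We claim that the chart at $(p,\sigma)$ extends to an isomorphism from $P_\sigma$ onto the cell $Z$ containing $(p,\sigma)$. This is clear for $k\leq1$. For $k\geq2$, by Lemma \ref{lem:filling} it suffices to continue the chart to a local isomorphism near $\partial P_\sigma$. For $k=2$ this is done in Lemma \ref{lem:twelve}.

Let $k\geq3$ and let $\sigma'$ be a facet of $\sigma$. By induction, $P_{\sigma'}$ is a cell. Transporting $\sigma$ along it gives a map $P_{\sigma'}\to\partial Z$, along which we continue the chart. As all shears are $1$, the tangent cone of $Z$ at the vertex $\ell v_F$ is generated by $-v_F$ and the $v_G-v_F$, where $v_G$ runs through the other generators of $\sigma$. This is the tangent cone of $P_\sigma$. Tangent cones are constant along the open faces of $P_{\sigma'}$, so they agree everywhere on $P_{\sigma'}$.

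We thus get a local isomorphism near each facet of $P_\sigma$ through $0$, and these are compatible. The same argument, started at another vertex of $P_\sigma$, treats the remaining facet. The results agree along the boundary of that facet, which is connected since $k\geq3$. This proves the claim.

The union of these simplices is closed in $X$. It is also open, because every cone at an interior point of a simplex can be transported to a vertex of the simplex. So it is all of $X$. Let $\widetilde X$ be the universal cover, with the induced decomposition into simplices. The link of a vertex $p$ is the flag complex of $M_p$, a thick building of type $A_n$.

\emph{The universal cover is a building.} Give an oriented edge which starts at $(p,F)$ the label $\rk F\in\Z/(n+1)\Z$. All edges are shift edges, so reversing an edge changes the sign of its label. By Lemma \ref{lem:thickedge}, in the triangle with corner $G\subsetneq F$ the side from $\ell v_G$ to $\ell v_F$ has label $\rk F-\rk G$. So the labels form a cocycle. On $\widetilde X$, it is the coboundary of a type function with values in $\Z/(n+1)\Z$. Each maximal simplex has exactly one vertex of each type.

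The maximal simplices therefore form a connected chamber system of type $\widetilde A_n$. Its residues of corank one are the links of the vertices, and its geometric realization is $\widetilde X$. In particular, all its spherical residues of rank three are buildings. By Tits' local theorem \cite{Tit81}, \cite[Theorem 4.9]{Ron89}, the universal $2$-cover of such a chamber system is a building $\BB$. Buildings have no non-trivial connected $2$-covers \cite[Theorem 4.3]{Ron89}, so the residues of corank one of $\BB$ map isomorphically to those of $\widetilde X$. Hence $\BB\to\widetilde X$ is a topological covering, and thus an isomorphism. The building is thick and locally finite. The group $\pi_1(X)$ acts freely and cocompactly and preserves the labels, so it is type-rotating.

\emph{The tropical structures agree.} The chart \eqref{eq:chart} is affine on each simplex. It is a local isomorphism for the structure of $\widetilde X$ near $p$. Along an open simplex, both structures are locally products, so the induced map of tangent cones is constant. Every open simplex in the star of $p$ comes arbitrarily close to $p$. Hence \eqref{eq:chart} is a local isomorphism on the whole open star.
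\end{proof}

\begin{proof}[Proof of Corollary \ref{arithmetic}]
Affine buildings are contractible, so $X$ is aspherical. By Lemma \ref{lem:thickedge}, adjacent projective geometries share an interval of rank at least two, hence have the same order $q$. Their reduced characteristic polynomial is $\prod_{i=1}^n(t-q^i)$, and \eqref{eq:PH} gives the formula for $\chi(X)$.

By Tits' classification \cite{Tit86,Wei09}, a thick locally finite building of type $\widetilde A_n$ with $n\geq3$ belongs to a group $\PGL_{n+1}(D)$ as stated. In characteristic zero, this group has finite index in the automorphism group of the building. Its intersection with $\pi_1(X)$ is then a cocompact lattice, which is arithmetic by Margulis' theorem \cite{Mar91}.
\end{proof}

\begin{thebibliography}{BEST23}

\bibitem[AK06]{AK06} F. Ardila and C. Klivans. \emph{The Bergman complex of a matroid and phylogenetic trees}. J. Combin. Theory Ser. B 96 (2006).

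\bibitem[BEST23]{BEST23} A. Berget, C. Eur, H. Spink and D. Tseng. \emph{Tautological classes of matroids}. Invent. Math. 233 (2023).

\bibitem[BH78]{BH78} A. Borel and G. Harder. \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}. J. Reine Angew. Math. 298 (1978).

\bibitem[dBE48]{dBE48} N. G. de Bruijn and P. Erd\H os. \emph{On a combinatorial problem}. Indag. Math. 10 (1948).

\bibitem[Bry71]{Bry71} T. Brylawski. \emph{A combinatorial model for series-parallel networks}. Trans. Amer. Math. Soc. 154 (1971).

\bibitem[Car15]{Car15} D. Cartwright. \emph{Combinatorial tropical surfaces}. arXiv:1506.02023.

\bibitem[Che26]{Che26} R. Cheng. \emph{Tangent classes for matroid building sets}. arXiv:2606.22650.

\bibitem[CL26]{CL26} R. Cheng and W. Lin. \emph{Inequalities for Chow polynomials and Chern numbers of matroids}. arXiv:2603.21680.

\bibitem[EFU22]{EFU22} S. Eterovi\'c, F. Figueroa and G. Urz\'ua. \emph{On the geography of line arrangements}. Adv. Geom. 22 (2022).

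\bibitem[FS05]{FS05} E. M. Feichtner and B. Sturmfels. \emph{Matroid polytopes, nested sets and Bergman fans}. Port. Math. 62 (2005).

\bibitem[FR13]{FR13} G. Fran\c cois and J. Rau. \emph{The diagonal of tropical matroid varieties and cycle intersections}. Collect. Math. 64 (2013).

\bibitem[Gre70]{Gre70} C. Greene. \emph{A rank inequality for finite geometric lattices}. J. Combin. Theory 9 (1970).

\bibitem[JSY07]{JSY07} M. Joswig, B. Sturmfels and J. Yu. \emph{Affine buildings and tropical convexity}. Albanian J. Math. 1 (2007).

\bibitem[KS06]{KS06} M. Kontsevich and Y. Soibelman. \emph{Affine structures and non-Archimedean analytic spaces}. In: The unity of mathematics. Birkh\"auser, 2006.

\bibitem[LRS20]{LRS20} L. L\'opez de Medrano, F. Rinc\'on and K. Shaw. \emph{Chern-Schwartz-MacPherson cycles of matroids}. Proc. Lond. Math. Soc. 120 (2020).

\bibitem[LRS23]{LRS23} L. L\'opez de Medrano, F. Rinc\'on and K. Shaw. \emph{Chern classes of tropical manifolds}. arXiv:2309.00229.

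\bibitem[Man23]{Man23} E. Mannino. \emph{Chern numbers of matroids}. arXiv:2310.01956.

\bibitem[Mar91]{Mar91} G. Margulis. \emph{Discrete subgroups of semisimple Lie groups}. Springer, 1991.

\bibitem[Miy77]{Miy77} Y. Miyaoka. \emph{On the Chern numbers of surfaces of general type}. Invent. Math. 42 (1977).

\bibitem[Mum79]{Mum79} D. Mumford. \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}. Amer. J. Math. 101 (1979).

\bibitem[Mus78]{Mus78} G. A. Mustafin. \emph{Nonarchimedean uniformization}. Math. USSR Sb. 34 (1978).

\bibitem[PRV00]{PRV00} B. Poonen and F. Rodriguez-Villegas. \emph{Lattice polygons and the number 12}. Amer. Math. Monthly 107 (2000).

\bibitem[Rau23]{Rau23} J. Rau. \emph{The tropical Poincar\'e-Hopf theorem}. J. Combin. Theory Ser. A 196 (2023).

\bibitem[Ron89]{Ron89} M. Ronan. \emph{Lectures on buildings}. Academic Press, 1989.

\bibitem[Sha15]{Sha15} K. Shaw. \emph{Tropical surfaces}. arXiv:1506.07407.

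\bibitem[Swa05]{Swa05} E. Swartz. \emph{Lower bounds for $h$-vectors of $k$-CM, independence, and broken circuit complexes}. SIAM J. Discrete Math. 18 (2005).

\bibitem[Tit81]{Tit81} J. Tits. \emph{A local approach to buildings}. In: The geometric vein. Springer, 1981.

\bibitem[Tit86]{Tit86} J. Tits. \emph{Immeubles de type affine}. In: Buildings and the geometry of diagrams. Lecture Notes in Math. 1181. Springer, 1986.

\bibitem[Wei09]{Wei09} R. Weiss. \emph{The structure of affine buildings}. Princeton University Press, 2009.

\bibitem[Whi87]{Whi87} N. White (ed.). \emph{Combinatorial geometries}. Cambridge University Press, 1987.

\bibitem[Yau77]{Yau77} S.-T. Yau. \emph{Calabi's conjecture and some new results in algebraic geometry}. Proc. Nat. Acad. Sci. USA 74 (1977).

\end{thebibliography}

\end{document}
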